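\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\clump}{clump}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lc}{lc}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathbb{F}}

\title{\bf Approximating the gonality of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the divisor theory of Baker and Norine, the gonality of a graph is the least number of chips with which every vertex can be reached by chip-firing. Bodlaender, van der Wegen and van der Zanden (2018) asked how well this parameter can be approximated. We show that for every $\varepsilon>0$ it is NP-hard to approximate the gonality of an $n$-vertex simple bipartite graph within a factor of $2^{(\log n)^{1-\varepsilon}}$. The best previous result was APX-hardness. We also give a polynomial-time algorithm that finds a divisor of positive rank and degree $O(k^4\log 2k)$ in every graph of gonality $k$, and hence approximates gonality within a factor of $O(n^{3/4}(\log n)^{1/4})$.
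\end{abstract}

\section{Introduction}\label{intro}

The gonality of an algebraic curve is the least degree of a divisor of positive rank on it. Baker and Norine \cite{BN} defined divisors and their ranks on finite graphs, so the same definition makes sense for a graph $G$. The resulting parameter $\gon(G)$, also called the divisorial gonality, is linked to the gonality of curves by specialisation \cite{Baker}. It is linked to structural graph theory by the inequality $\tw(G)\leq\gon(G)$ of van Dobben de Bruyn and Gijswijt \cite{DG}, where $\tw$ denotes treewidth.

For fixed $k$ one can decide whether $\gon(G)\leq k$ in polynomial time, and for $k=2$ in quasilinear time \cite{BBCW}. Gijswijt, Smit and van der Wegen \cite{GSW} proved that computing gonality is NP-hard and APX-hard, and Morrison and Tolley \cite{MT} extended NP-hardness to divisors of higher rank. Bodlaender, van der Wegen and van der Zanden \cite[Section 6]{BWZ} asked how well gonality can be approximated. To our knowledge, even a ratio of $2$ has not been excluded, and no algorithm with a non-trivial guarantee has been given. The problem thus has two basic parts.

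\begin{qst}\label{constq}
Can the gonality of an $n$-vertex graph be approximated in polynomial time within a constant factor, or within a factor polylogarithmic in $n$?
\end{qst}

\begin{qst}\label{funcq}
Is there a polynomial-time algorithm that finds, in every connected graph $G$, a divisor of positive rank whose degree is bounded by a function of $\gon(G)$?
\end{qst}

In Section \ref{hubsection} we show that the answer to Question \ref{constq} is ``no'' unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{hardthm}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate the gonality of a connected simple bipartite graph with $n$ vertices within a factor of $2^{(\log n)^{1-\varepsilon}}$.
\end{thm}

In Section \ref{treesection} we show that the answer to Question \ref{funcq} is ``yes'', with a polynomial function.

\begin{thm}\label{algthm}
There is a polynomial-time algorithm that, given a connected graph with $n\geq 2$ vertices, finds a divisor of positive rank and degree $O(k^2w^2\log 2w)$, where $k$ is the gonality and $w$ is the treewidth. This degree is $O(k^4\log 2k)$, and is within a factor of $O(n^{3/4}(\log n)^{1/4})$ of $k$.
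\end{thm}

Thus gonality is much harder to approximate than treewidth. Bonnet \cite{Bonnet} has recently shown that approximating treewidth within any constant factor is NP-hard, but a factor of $O(\sqrt{\log n})$ is attainable \cite{FHL}. B\'erczi, Hoang and T\'othm\'er\'esz \cite{BHT} proved strong inapproximability results for the rank of a given divisor. That is a different problem, since whether a given divisor has positive rank can be tested in polynomial time.

Our starting point is Hendrey's proof \cite{Hendrey} that graphs of treewidth $2$ have unbounded gonality. He expressed the gonality of a graph with a universal vertex in terms of vertex sets called clumps. The idea behind his formula is that the chips on the universal vertex can be lent to each clump in turn, and so are paid for only once, while all other chips are paid for individually. We apply this idea to many copies of one graph attached to a common vertex. A large divisor can then be lent to every copy at little cost, and the gonality measures how many further chips are needed to keep the clumps small. Hendrey's examples also show that approximating treewidth does not by itself answer Question \ref{funcq}. The additional ingredient in Theorem \ref{algthm} is a method for combining divisors found on different parts of a graph.

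\section{Preliminaries}\label{prelim}

Graphs are finite and loopless. They may have parallel edges, which are listed individually in the input to an algorithm. For a vertex $w$ and a vertex set $S$, let $d(w,S)$ be the number of edges between $w$ and $S$, and let $\one_S$ be the indicator function of $S$. A vertex is {\it universal} if it is adjacent to all other vertices. We write $[m]$ for $\{1,\dots,m\}$. To {\it approximate} a quantity $k$ within a factor of $\alpha$ is to output a number in $[k,\alpha k]$.

A {\it divisor} of a graph $G$ is a function $D\colon V(G)\to\mathbb{Z}$, and we think of $D(w)$ as a number of chips on $w$. Its {\it degree} $\deg(D)$ is the sum of its values, its {\it support} $\supp(D)$ is the set where it is non-zero, and it is {\it effective} if $D\geq 0$. The {\it Laplacian} $Q=Q(G)$ acts on functions $f\colon V(G)\to\mathbb{Z}$ by
$$Qf(w):=\sum_{ww'}\bigl(f(w)-f(w')\bigr),$$
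where the sum is over the edges at $w$. The divisors $D$ and $D-Qf$ are {\it equivalent}. We say that $D$ {\it reaches} a vertex $x$ if $D-Qf\geq\one_{\{x\}}$ for some integer-valued $f$, and that $D$ has {\it positive rank} if it reaches every vertex. For connected $G$, the {\it gonality} $\gon(G)$ is the least degree of a divisor of positive rank. It is attained by an effective divisor, and is at most $|V(G)|$.

Let $D$ be effective. To {\it fire} a set $A\subseteq V(G)$ is to replace $D$ by $D-Q\one_A$, and $A$ is {\it legal} for $D$ if the result is effective. A set $S$ is {\it $D$-closed} if its complement is legal, that is, if $D(w)\geq d(w,S)$ for all $w\notin S$. An intersection of $D$-closed sets is $D$-closed. Following Hendrey \cite{Hendrey}, we write $\clump(G,D,x)$ for the smallest $D$-closed set containing $x$. This is the set burnt by Dhar's algorithm \cite{Dhar} when it is started at $x$. Note that a vertex $w$ with more than $D(w)$ edges to a clump belongs to that clump.

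The following observation is standard.

\begin{lem}\label{toplem}
If $D$ and $D-Qf$ are effective, then the set $A$ on which $f$ is maximised is legal for $D$. If moreover $D(x)=0$ and $(D-Qf)(x)\geq1$, then $x\notin A$.
\end{lem}
\begin{proof}
For $w\in A$ we have $D(w)\geq Qf(w)\geq d(w,V(G)\setminus A)\geq 0$. The vertex $x$ satisfies $Qf(x)<0$.
\end{proof}

An effective divisor is {\it $v$-reduced} if every non-empty legal set contains $v$. The existence and uniqueness in the next lemma are due to Baker and Norine \cite{BN}, and the algorithm to Baker and Shokrieh \cite{BS}.

\begin{lem}\label{reducedlem}
For every vertex $v$ of a connected graph, each effective divisor $D$ is equivalent to a unique $v$-reduced effective divisor $D_v$, which can be computed in polynomial time.
\end{lem}

There is a unique function $f_v$ with $D_v=D-Qf_v$ and $f_v(v)=0$. It has the following well-known extremal property.

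\begin{lem}\label{extremallem}
With this notation, if $D-Qf$ is effective, then $f\leq f(v)+f_v$. Moreover, $D$ reaches $v$ if and only if $D_v(v)\geq1$.
\end{lem}
\begin{proof}
Let $h:=f-f(v)-f_v$. Then $D_v-Qh=D-Qf$ is effective and $D_v$ is $v$-reduced, so $h$ is maximised at $v$ by Lemma \ref{toplem}. Hence $h\leq h(v)=0$. It also follows that $Qh(v)\geq0$, so $(D-Qf)(v)\leq D_v(v)$, which gives the second claim.
\end{proof}

Let $\Gamma(G)$ be the metric graph obtained by giving each edge of $G$ length $1$. We need two facts about the gonality of metric graphs. It is unchanged when all lengths are scaled by the same factor, and it satisfies the following bounds of van Dobben de Bruyn, Smit and van der Wegen.

\begin{thm}[\cite{DSW}]\label{metricthm}
Every connected graph $G$ satisfies $\gon(\Gamma(G))\leq\gon(G)\leq2\gon(\Gamma(G))$.
\end{thm}

In particular, subdividing every edge once changes the gonality by a factor of at most $2$ in either direction.

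\section{Label Cuts and Graphs with a Hub}\label{hubsection}

In this section we prove Theorem \ref{hardthm}. A {\it network} is a connected graph $J$ with distinct vertices $s$ and $t$ and edges $e_1,\dots,e_m$, together with a surjection $\lambda$ from $[m]$ to a set $Y$. We call $\lambda(i)$ the {\it label} of $e_i$. A {\it label cut} is a set $\Lambda\subseteq Y$ such that every $s$--$t$ path has an edge with label in $\Lambda$. Let $\lc(J)$ be the least size of a label cut, so that $1\leq\lc(J)\leq|Y|\leq m$.

\begin{thm}[\cite{DS,ZCTZ}]\label{labelthm}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate $\lc(J)$ within a factor of $2^{(\log m)^{1-\varepsilon}}$.
\end{thm}

Dinur and Safra \cite{DS} proved this for the least number of true variables in a satisfying assignment of a monotone formula. A formula is turned into a network by taking an edge for each occurrence of a variable, a parallel composition for each conjunction and a series composition for each disjunction. The label cuts are then exactly the satisfying assignments.

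Let $H$ be a connected graph, let $B$ be a non-zero effective divisor of $H$ and let $R$ be a positive integer. Define $G(H,B,R)$ by taking $R$ disjoint copies of $H$ and a new vertex $v$, the {\it hub}, and joining $v$ to every copy of each $w\in V(H)$ by $B(w)$ edges. The next lemma plays the role of Hendrey's formula for graphs with a universal vertex, and its proof is modelled on his.

\begin{lem}\label{hublem}
Let $G:=G(H,B,R)$ and $M:=\deg(B)$.
\begin{enumerate}
\item[(a)] Let $E$ be an effective divisor of $H$. Suppose that every vertex $x$ of $H$ with $(B+E)(x)=0$ lies in a $(B+E)$-closed subset of $V(H)$ that omits some neighbour of $x$. Then $\gon(G)\leq 2M+R\deg(E)$.
\item[(b)] There are an integer $c$ with $0\leq c\leq\gon(G)/M$ and an effective divisor $E$ of $H$ with $\deg(E)\leq\gon(G)/R$ such that $\clump(H,cB+E,x)\neq V(H)$ whenever $(cB+E)(x)=0$.
\end{enumerate}
\end{lem}
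\begin{proof}
For (a), put $2M$ chips on $v$ and the divisor $E$ on each copy of $H$. Let $x$ be a vertex of a copy $H_1$. After firing $V(G)\setminus V(H_1)$, the copy $H_1$ carries $B+E$ and $v$ has $M$ chips. If $x$ still has no chip, let $S\subseteq V(H_1)$ be the closed set given for $x$. Since $d(v,S)\leq M$, the set $V(G)\setminus S$ is legal, and firing it moves a chip to $x$.

For (b), let $D$ be a $v$-reduced effective divisor of positive rank and degree $\gon(G)$. Let $H_1$ be a copy of $H$ with the fewest chips, let $E$ be the restriction of $D$ to $H_1$, and let $c:=\lfloor D(v)/M\rfloor$. The bounds on $c$ and $\deg(E)$ hold. Firing $V(G)\setminus V(H_1)$ exactly $c$ times gives an effective divisor $D'$ that equals $cB+E$ on $H_1$, equals $D$ on the other copies, and has $D'(v)<M$.

Let $x\in V(H_1)$ satisfy $D'(x)=0$. Since $D'$ reaches $x$, Lemma \ref{toplem} gives a non-empty set $A$ that is legal for $D'$ and does not contain $x$. Suppose that $A\cap V(H_1)=\emptyset$. Then $v\notin A$, because $d(v,V(H_1))=M>D'(v)$. So $D$ and $D'$ agree on $A$, and $A$ is legal for $D$. This is impossible since $D$ is $v$-reduced. Hence $V(H_1)\setminus A$ is a proper subset of $V(H_1)$. It contains $x$, and it is $(cB+E)$-closed in $H_1$ because $A$ is legal for $D'$.
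\end{proof}

To apply Lemma \ref{hublem}, we need a graph in which even a large multiple of $B$ is no substitute for a well-chosen $E$. We take many copies of a network and let them share the vertices that represent labels. To keep the copies from interfering with each other, we use the graphs of low-degree polynomials as nearly disjoint sets, as in the designs of Nisan and Wigderson \cite{NW}.

Fix a network $J$ and a prime $p$ with $5m^3\leq p\leq10m^3$. A {\it point} is an element of $Y\times\F_p\times\F_p$, and the {\it plane} of $y\in Y$ is $\{y\}\times\F_p\times\F_p$. A {\it test} is a triple $\tau=(\alpha,\beta,j)$ with $\alpha,\beta\in\F_p$ and $j\in\{0,1,\dots,5m-1\}$, so there are $5mp^2$ tests. For each test $\tau$ and each $i\in[m]$, define the {\it curve}
$$C(\tau,i):=\{(\lambda(i),\ \xi,\ \alpha\xi^2+\beta\xi+jm+i):\xi\in\F_p\}.$$
The integers $jm+i$ are distinct modulo $p$, so distinct pairs $(\tau,i)$ give distinct polynomials. Therefore the curves of two distinct pairs share at most two points. The $m$ curves of a single test are pairwise disjoint, since their polynomials differ by non-zero constants.

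\begin{lem}\label{samplelem}
If $X$ is a set of fewer than $p^2/4$ points in the plane of $y$, then at most $4p^2$ pairs $(\tau,i)$ satisfy $|C(\tau,i)\cap X|\geq p/2$.
\end{lem}
\begin{proof}
Choose $q$ uniformly from the $p^3$ polynomials over $\F_p$ of degree at most $2$, and let $Z$ be the number of $\xi$ with $(y,\xi,q(\xi))\in X$. The values $q(\xi)$ are uniform and pairwise independent, so $\operatorname{Var}(Z)\leq\mathbb{E}(Z)=|X|/p<p/4$. By Chebyshev's inequality, $Z\geq p/2$ with probability at most $(p/4)/(p/4)^2=4/p$. Each polynomial arises from at most one pair $(\tau,i)$.
\end{proof}

We now define $H$. Its vertices are the points, a {\it node} $(\tau,u)$ for each test $\tau$ and each $u\in V(J)$, a {\it probe} $x_\tau$ for each test $\tau$, and one further vertex $z$. Let $W:=mp^2$ and $L:=W|V(H)|$. The edges are as follows.
\begin{itemize}
\item For each test $\tau$, each $i\in[m]$ and each end $u$ of $e_i$, the node $(\tau,u)$ is joined to each point of $C(\tau,i)$ by one edge.
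\item For each test $\tau$, the probe $x_\tau$ is joined to $(\tau,s)$ by $W$ edges.
\item The vertex $z$ is joined to each node of the form $(\tau,t)$ by $(m+1)L$ edges, and to each remaining vertex by $W$ edges.
\end{itemize}
Thus $z$ is universal in $H$. Since the curves of a test are disjoint, a node and a point are joined by at most one edge. Let $B$ be the divisor with $L$ chips on $z$, with $2m^2$ chips on each node, and with no other chips.

\begin{lem}\label{yeslem}
Let $\Lambda$ be a label cut, and let $E$ consist of one chip on each point in the plane of each label in $\Lambda$. Then every vertex $x$ with $(B+E)(x)=0$ lies in a $(B+E)$-closed set that omits $z$.
\end{lem}
\begin{proof}
The vertex $x$ is a point or a probe. If it is a point, then $\{x\}$ is closed, because $z$ has $W\leq L$ edges to $x$, each node has at most one, and no other vertex has any.

Suppose that $x=x_\tau$. Delete from $J$ the edges with labels in $\Lambda$, and let $U$ be the vertex set of the component containing $s$. Then $t\notin U$, and every edge of $J$ with exactly one end in $U$ has its label in $\Lambda$. Let $I$ be the set of $i\in[m]$ such that both ends of $e_i$ lie in $U$, and let
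$$S:=\{x_\tau\}\cup\{(\tau,u):u\in U\}\cup\bigcup_{i\in I}C(\tau,i).$$
We check that $(B+E)(w)\geq d(w,S)$ for every $w\notin S$.

If $w$ is a probe, then $d(w,S)=0$. If $w=z$, then $d(w,S)=W|S|\leq L$, because $t\notin U$.

Suppose that $w$ is a point with a neighbour in $S$. Then $w$ lies on exactly one curve $C(\tau,i)$ of the test $\tau$, and $e_i$ has an end in $U$. Since $w\notin S$, we have $i\notin I$. So $e_i$ has exactly one end in $U$, which gives $d(w,S)=1$ and $E(w)=1$.

Finally, suppose that $w$ is a node $(\tau',u)$. Each neighbour of $w$ in $S$ lies in $C(\tau',i')\cap C(\tau,i)$ for some $i\in I$ and some edge $e_{i'}$ at $u$. Here $(\tau',i')\neq(\tau,i)$, since otherwise $\tau'=\tau$ and $u\in U$, so that $w\in S$. There are at most $m^2$ such intersections and each has at most two points. Hence $d(w,S)\leq2m^2=B(w)$.
\end{proof}

\begin{lem}\label{nolem}
Let $c\in\{0,1,\dots,m\}$, let $E$ be an effective divisor of $H$ with $\deg(E)<p^2\lc(J)/4$, and let $D:=cB+E$. Then some test $\tau$ satisfies $D(x_\tau)=0$ and $\clump(H,D,x_\tau)=V(H)$.
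\end{lem}
\begin{proof}
Let $\Lambda$ be the set of labels whose plane contains at least $p^2/4$ points of $\supp(E)$. Then $|\Lambda|<\lc(J)$, so $J$ has an $s$--$t$ path $P$ with no label in $\Lambda$.

Discard each test whose probe or one of whose nodes is in $\supp(E)$. There are at most $\deg(E)<mp^2/4$ of these. Also discard each test $\tau$ such that $|C(\tau,i)\cap\supp(E)|\geq p/2$ for some $i$ with $\lambda(i)\notin\Lambda$. By Lemma \ref{samplelem}, there are at most $4p^2|Y|\leq4mp^2$ of these. Since there are $5mp^2$ tests, some test $\tau$ remains. We have $D(x_\tau)=0$, and $D$ has at most $2m^3<p/2$ chips on each node of $\tau$.

Let $K:=\clump(H,D,x_\tau)$. The node $(\tau,s)$ has $W>p/2$ edges to $x_\tau$, so it lies in $K$. Suppose that $(\tau,u)\in K$ and that $e_i=uu'$ is an edge of $P$. More than $p/2$ points of $C(\tau,i)$ carry no chip, and these lie in $K$ because they are adjacent to $(\tau,u)$. They are also adjacent to $(\tau,u')$, so $(\tau,u')\in K$. By induction along $P$, we obtain $(\tau,t)\in K$.

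Since $\deg(E)<W/4$, we have $D(z)<(m+1)L$, and so $z\in K$. Every other vertex $w$ has at least $W$ edges to $z$ and satisfies $D(w)\leq2m^3+W/4<W$. Hence $K=V(H)$.
\end{proof}

\begin{thm}\label{reductionthm}
Given a network $J$, one can construct in polynomial time a connected graph $G$ and a positive integer $M$ such that
$$\tfrac14M\lc(J)\leq\gon(G)\leq3M\lc(J).$$
\end{thm}
\begin{proof}
Let $M:=\deg(B)=mp^2|V(H)|+10m^3p^2|V(J)|$, let $R:=M/p^2$, and let $G:=G(H,B,R)$. All parameters of the construction, including the edge multiplicities, are bounded by a polynomial in $m$.

For a smallest label cut, the divisor $E$ in Lemma \ref{yeslem} has degree $p^2\lc(J)$. Since $z$ is universal in $H$, Lemma \ref{hublem}(a) gives $\gon(G)\leq2M+M\lc(J)\leq3M\lc(J)$.

If $\gon(G)<M\lc(J)/4$, then the integer $c$ and the divisor $E$ in Lemma \ref{hublem}(b) satisfy $c\leq m$ and $\deg(E)<p^2\lc(J)/4$. This contradicts Lemma \ref{nolem}.
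\end{proof}

The answer to Question \ref{constq} now follows.

\begin{proof}[Proof of Theorem \ref{hardthm}]
Let $J$ be a network with $m\geq2$ edges, let $G$ and $M$ be given by Theorem \ref{reductionthm}, and let $G'$ be obtained from $G$ by subdividing every edge once. Then $G'$ is connected, simple and bipartite, and it has $n\leq m^{\kappa}$ vertices for an absolute constant $\kappa$. By Theorem \ref{metricthm},
$$\lc(J)\leq\frac{8\gon(G')}{M}\leq48\lc(J).$$
So approximating $\gon(G')$ within $2^{(\log n)^{1-\varepsilon}}$ approximates $\lc(J)$ within $48\cdot2^{(\kappa\log m)^{1-\varepsilon}}$. This is less than $2^{(\log m)^{1-\varepsilon/2}}$ for large $m$, and networks of bounded size can be solved exactly. Theorem \ref{labelthm} completes the proof.
\end{proof}

\section{Boundaries and Tree Decompositions}\label{treesection}

In this section we prove Theorem \ref{algthm}. We cut the graph into a few regions with small boundaries, in such a way that each region, taken as a graph by itself, can be reached by chips placed on its boundary. The difficulty is that the moves used in a region may fire its boundary vertices different numbers of times, which can create debt in the rest of the graph.

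Our main tool removes this difficulty. It is based on the fact that linear systems are closed under taking pointwise maxima of functions (see \cite{HMY}).

\begin{lem}\label{gluelem}
Let $H$ be a connected graph, let $S\subseteq V(H)$ be non-empty and let $D$ be an effective divisor of $H$. Let $F:=\sum_{v\in S}D_v$, where $D_v$ is the $v$-reduced divisor equivalent to $D$. Then for every $f$ such that $D-Qf$ is effective, there is a function $h\colon V(H)\to\mathbb{Z}$ that vanishes on $S$ and satisfies $F-Qh\geq D-Qf$.
\end{lem}
\begin{proof}
For $v\in S$, let $f_v$ be as in Section \ref{prelim} and let $g_v:=-f(v)-f_v$. By Lemma \ref{extremallem}, we have $g_v\leq-f$, with equality at $v$. Hence the pointwise maximum $g:=\max_{v\in S}g_v$ equals $-f$ on $S$, and $h:=f+g$ vanishes on $S$.

Let $w\in V(H)$, and choose $v\in S$ with $g(w)=g_v(w)$. Since $g\geq g_v$ at every neighbour of $w$,
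$$Qg(w)\leq Qg_v(w)=-Qf_v(w)=D_v(w)-D(w)\leq F(w)-D(w).$$
Thus $F-Qg\geq D$, and so $F-Qh\geq D-Qf$.
\end{proof}

In particular, identifying the vertices of $S$ multiplies the gonality by at most $|S|$. Some dependence on $|S|$ is needed, since Hendrey \cite{Hendrey} obtained graphs of unbounded gonality by contracting one side of a ladder.

Let $G$ be a connected graph and let $U\subseteq V(G)$. The {\it boundary} $N(U)$ is the set of vertices outside $U$ that have a neighbour in $U$. Let $G_U$ be the subgraph with vertex set $U\cup N(U)$ whose edges are those with at least one end in $U$. For a positive integer $k\leq|V(G)|$, say that $U$ is {\it $k$-good} if, in the graph $G_U$, the divisor $k\one_{N(U)}$ reaches every vertex of $U$. This can be tested in polynomial time by applying Lemmas \ref{reducedlem} and \ref{extremallem} to each component of $G_U$.

\begin{lem}\label{goodlem}
If $D$ is an effective divisor of $G$ of positive rank and degree at most $k$, then every set $U\subseteq V(G)\setminus\supp(D)$ is $k$-good.
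\end{lem}
\begin{proof}
Let $x\in U$, choose $f$ with $D-Q(G)f\geq\one_{\{x\}}$, and let $f'$ be the restriction of $f$ to $G_U$. All edges at vertices of $U$ belong to $G_U$, so $k\one_{N(U)}-Q(G_U)f'$ agrees with $D-Q(G)f$ on $U$. It remains to show that $Q(G_U)f'(w)\leq k$ for $w\in N(U)$.

Let $A:=\{a\in V(G):f(a)\geq f(w)\}$. Every edge $aa'$ of $G$ with $a\in A$ and $a'\notin A$ has $f(a)>f(a')$, and every edge that contributes a positive term to $Q(G_U)f'(w)$ is of this form. Summing over all edges of this form gives
$$Q(G_U)f'(w)\leq\sum_{aa'}\bigl(f(a)-f(a')\bigr)=\sum_{a\in A}Q(G)f(a)\leq\sum_{a\in A}D(a)\leq k,$$
as required.
\end{proof}

\begin{lem}\label{regionlem}
Given a $k$-good set $U$, one can compute in polynomial time an effective divisor $F_U$ of degree at most $k|N(U)|^2$ that reaches every vertex of $U$ in $G$.
\end{lem}
\begin{proof}
Let $H$ be a component of $G_U$, and let $S:=V(H)\cap N(U)$. The component $H$ contains a vertex of $U$, and $k\one_S$ reaches every such vertex in $H$, so $S\neq\emptyset$. Let $F_H$ be the divisor given by Lemma \ref{gluelem} for $D:=k\one_S$. It has degree $k|S|^2$, and it can be computed by Lemma \ref{reducedlem}. Let $F_U$ be the sum of the divisors $F_H$, extended by zero to $V(G)$. The sets $S$ partition $N(U)$, so $\deg(F_U)\leq k|N(U)|^2$.

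Let $x\in U$ lie in the component $H$. By Lemma \ref{gluelem}, there is a function $h$ that vanishes on $V(H)\setminus U$ and satisfies $F_H-Q(H)h\geq\one_{\{x\}}$. Extend $h$ by zero to $V(G)$. An edge of $G$ that is not in $H$ has no end in $U\cap V(H)$, so $h$ vanishes at both of its ends. Hence $Q(G)h$ equals $Q(H)h$ on $V(H)$ and is zero elsewhere. Therefore $F_U-Q(G)h\geq\one_{\{x\}}$.
\end{proof}

We find the regions in a tree decomposition. Recall that a {\it tree decomposition} of $G$ is a tree $T$ with a {\it bag} $X_a\subseteq V(G)$ at each node $a$, such that the ends of each edge of $G$ share a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. The {\it treewidth} of $G$ is one less than the least possible size of a largest bag. We use the following result of Feige, Hajiaghayi and Lee.

\begin{thm}[\cite{FHL}]\label{fhlthm}
Given a graph of treewidth $w\geq1$, one can find in polynomial time a tree decomposition whose bags have size $O(w\sqrt{\log 2w})$.
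\end{thm}

Fix a tree decomposition of $G$ with bags of size at most $b$. By duplicating bags, we may assume that $T$ is rooted and that every node has at most two children. Let $T_a$ be the set consisting of $a$ and its descendants. A {\it segment} is a set of the form $T_a$, or of the form $T_a\setminus T_{a'}$ with $a'\in T_a\setminus\{a\}$. For a segment $P$, let $U(P)$ be the set of vertices of $G$ that lie in no bag outside $P$.

A vertex of $N(U(P))$ lies both in a bag of $P$ and in a bag outside $P$. It therefore lies in the bag of a node that is outside $P$ and adjacent to $P$. There are at most two such nodes, so
\begin{equation}\label{boundaryeq}
|N(U(P))|\leq2b.
\end{equation}
A {\it $k$-piece} is either a single node of $T$ or a segment $P$ such that $U(P)$ is $k$-good. The counting argument in the next lemma is the standard one for closing a set of nodes under lowest common ancestors (see \cite{FLMS}).

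\begin{lem}\label{piecelem}
A partition of $V(T)$ into the fewest possible $k$-pieces can be found in polynomial time. If $\gon(G)\leq k$, then it has at most $6k$ parts.
\end{lem}
\begin{proof}
There are $O(|V(T)|^2)$ segments, so all $k$-pieces can be listed in polynomial time. In a partition of $T_a$ into $k$-pieces, the piece containing $a$ is $\{a\}$, $T_a$ or some $T_a\setminus T_{a'}$. Removing it leaves at most two sets of the form $T_{a''}$. Each other piece is connected, and so lies in one of these sets. Hence optimal partitions of all the sets $T_a$ can be computed by dynamic programming from the leaves to the root.

Now let $D$ be an effective divisor of positive rank and degree at most $k$. For each vertex of $\supp(D)$, mark one node whose bag contains it. By Lemma \ref{goodlem}, every segment with no marked node is a $k$-piece. We show by induction on $|T_a|$ that if $T_a$ contains $\mu$ marked nodes, then it has a partition into at most $\max\{1,6\mu-2\}$ pieces.

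If $\mu=0$, then $T_a$ is a piece. Otherwise, let $a'$ be the lowest common ancestor of the marked nodes in $T_a$. Take the piece $\{a'\}$, the piece $T_a\setminus T_{a'}$ if $a'\neq a$, and the partitions given by induction for the children of $a'$. If $a'$ is marked, then the children account for at most $6(\mu-1)+2=6\mu-4$ pieces. If $a'$ is unmarked, then it has two children and each of their subtrees contains a marked node, so again they account for at most $6\mu-4$ pieces. In both cases the total is at most $6\mu-2$.
\end{proof}

We can now answer Question \ref{funcq}.

\begin{proof}[Proof of Theorem \ref{algthm}]
Let $G$ be the input graph, and compute a tree decomposition as in Theorem \ref{fhlthm}, so that $b=O(w\sqrt{\log 2w})$. For $\ell=1,2,\dots$, compute a smallest partition of $V(T)$ into $\ell$-pieces, and stop when it has at most $6\ell$ parts. By Lemma \ref{piecelem}, this happens for some $\ell\leq k$.

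For each part $P$, place one chip on every vertex in the bag of the top node of $P$. If $P$ has more than one node, also add the divisor $F_{U(P)}$ from Lemma \ref{regionlem}. Let $F$ be the resulting divisor. By \eqref{boundaryeq},
$$\deg(F)\leq6\ell(b+4\ell b^2)\leq30k^2b^2=O(k^2w^2\log 2w).$$

Let $x\in V(G)$, and consider the subtree formed by the nodes whose bags contain $x$. If it meets two parts, then it contains an edge of $T$ between two parts. The lower end of this edge is the top node of its part, so $F(x)\geq1$. Otherwise the subtree lies in one part $P$. If $P$ is a single node, then again $F(x)\geq1$. If not, then $x\in U(P)$, and $F$ reaches $x$ because $F\geq F_{U(P)}$. Hence $F$ has positive rank.

The algorithm outputs whichever of $F$ and $\one_{V(G)}$ has smaller degree. Since $w\leq k$ by \cite{DG}, this degree is $O(k^4\log 2k)$. As $k\leq n$, its ratio to $k$ is at most a constant times
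$$\min\{k^3\log n,\ n/k\}\leq(k^3\log n)^{1/4}(n/k)^{3/4}=n^{3/4}(\log n)^{1/4},$$
as claimed.
\end{proof}

Let $\gon_r(G)$ be the least degree of a divisor of rank at least $r$, that is, of a divisor $D$ such that $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$.

\begin{cor}
Fix an integer $r\geq1$ and $\varepsilon\in(0,1)$. For connected graphs $G$ with $n\geq 2$ vertices, each of $\gon_r(G)$ and $\gon(\Gamma(G))$ can be approximated in polynomial time within a factor of $O(n^{3/4}(\log n)^{1/4})$, and is NP-hard to approximate within a factor of $2^{(\log n)^{1-\varepsilon}}$.
\end{cor}
\begin{proof}
If $D$ has positive rank, then $rD$ has rank at least $r$. Hence $\gon(G)\leq\gon_r(G)\leq r\gon(G)$. Together with Theorem \ref{metricthm}, this shows that both parameters are within a constant factor of $\gon(G)$. Now apply Theorem \ref{algthm}, and Theorem \ref{hardthm} with $\varepsilon/2$ in place of $\varepsilon$.
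\end{proof}

We have not determined where the best possible ratio lies between the bounds of Theorems \ref{hardthm} and \ref{algthm}, and we do not claim that the exponent $3/4$ is optimal. However, Theorem \ref{reductionthm} loses only a constant factor in the ratio and a polynomial factor in the size. So if label cuts cannot be approximated in polynomial time within $m^{\delta}$ for some $\delta>0$, then gonality cannot be approximated in polynomial time within $n^{\delta'}$ for some $\delta'>0$.

\end{document}
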